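\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\proof}{\noindent\textbf{Proof:\ }}
\newcommand{\pbox}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Dred}{D^{\mathrm{red}}}

\begin{document}

\title{Sampling hypersurfaces for the Bargmann-Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine which complex hypersurfaces in $\C^n$, $n\geq2$, are sampling for a weighted Bargmann-Fock space. Ortega-Cerd\`a, Schuster and Varolin proved that a uniformly flat hypersurface is sampling if its lower density exceeds one, and asked whether this condition is necessary. We show that it is not, even for the Gaussian weight. We then give the correct condition. An arbitrary, possibly singular, hypersurface is sampling if and only if its area in unit balls is bounded and a modified lower density exceeds one.
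\end{abstract}

\medskip

\noindent\textbf{MSC2020:} 32A15, 32A36, 32U05, 42C15, 94A20
\newline
\textbf{Keywords:} sampling theory, Bargmann-Fock space, Beurling density, weak limits, complex hypersurfaces

\section{Introduction}

The Bargmann-Fock space is the complex analytic model of the short-time Fourier transform with Gaussian window. In one variable its sampling sets are completely understood: a separated set is sampling exactly when its lower Beurling density exceeds the critical value \cite{lyu,seip,sewa}. The same is true for general weights \cite{boc,os}. For discrete sets in several variables, density conditions remain necessary \cite{ghor,lin} but are no longer sufficient. There, the natural counterpart of a discrete subset of $\C$ is a complex hypersurface.

Let $n\geq2$. For a real function $u$ on $\C^n$ we write $\L u=(\partial_j\bar\partial_ku)_{j,k}$ for its Levi matrix and $\L u(v)=\sum_{j,k}\partial_j\bar\partial_ku\,v_j\bar v_k$. A \emph{weight} is a plurisubharmonic function $\varphi$ such that, for some $m,M>0$,
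\begin{equation}\label{eq:weight}
mI\leq \L\varphi\leq MI
\end{equation}
in the sense of distributions. The space $\F^p_\varphi$ consists of the entire functions $F$ with $\|F\|_p:=\|Fe^{-\varphi}\|_{L^p(\C^n)}<\infty$. A \emph{hypersurface} $W$ is the zero set of an entire function that does not vanish identically. It may be singular. We equip it with the $(2n-2)$-dimensional Hausdorff measure $\H$ and call it \emph{sampling} for $\F^p_\varphi$ if there are $A,B>0$ with
\begin{equation}\label{eq:sampling}
A\|F\|_p\leq \|Fe^{-\varphi}\|_{L^p(W,\H)}\leq B\|F\|_p,\qquad F\in\F^p_\varphi.
\end{equation}

Ortega-Cerd\`a, Schuster and Varolin \cite{osv} initiated the study of such hypersurfaces. If $\nu$ denotes a unit normal at the regular points of $W$, their density in the ball $B_r(z)$ and their \emph{lower density} are
\begin{equation}\label{eq:osv-density}
D(z,r):=\max_{|v|=1}\frac{\frac\pi2\int_{W\cap B_r(z)}|\langle v,\nu\rangle|^2\ud\H}{\int_{B_r(z)}\L\varphi(v)\ud V},\qquad D^-(W):=\liminf_{r\to\infty}\inf_{z\in\C^n}D(z,r).
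\end{equation}
They proved that a uniformly flat hypersurface (see Section~\ref{subsec:hyp}) with $D^-(W)>1$ is sampling. They considered the converse plausible and left it as an open question. Later work carried their sufficient conditions over to the unit ball \cite{fv}, and studied the companion problem of interpolation for singular and non-flat hypersurfaces \cite{pv16,pv21,wz}. For sampling in $\C^n$, to our knowledge, the theorem of \cite{osv} has not been improved and the question of necessity has remained open. It is also noted in \cite{pv21} that no sampling theorem has been worked out for singular hypersurfaces.

In this paper we answer the question and characterize all sampling hypersurfaces. Two changes to \eqref{eq:osv-density} are needed. First, one should not ask for high density in every large ball, but only in some ball of the same radius nearby. This leads to
$$
D^\ast(W):=\sup_{K>0}\ \liminf_{r\to\infty}\ \inf_{z\in\C^n}\ \sup_{|w-z|\leq Kr}D(w,r)\ \geq\ D^-(W).
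$$
Second, sheets of $W$ that are very close to each other should be counted once. For $\varepsilon>0$ let
$$
\theta_\varepsilon(w):=\frac{(n-1)!}{\pi^{n-1}\varepsilon^{2n-2}}\,\H(W\cap B_\varepsilon(w))
$$
be the multiplicity of $W$ at scale $\varepsilon$. Define $D_\varepsilon(z,r)$ as in \eqref{eq:osv-density}, with $\ud\H$ replaced by $\theta_\varepsilon^{-1}\ud\H$. The \emph{reduced density} of $W$ is
\begin{equation}\label{eq:dred}
\Dred(W):=\sup_{K>0}\ \liminf_{r\to\infty}\ d(K,r),\qquad d(K,r):=\sup_{\varepsilon>0}\ \inf_{z\in\C^n}\ \sup_{|w-z|\leq Kr}D_\varepsilon(w,r).
\end{equation}
Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $n\geq2$, $1\leq p<\infty$, and let $\varphi$ be a weight. A hypersurface $W\subset\C^n$ is sampling for $\F^p_\varphi$ if and only if
\begin{equation}\label{eq:area}
\sup_{z\in\C^n}\H(W\cap B_1(z))<\infty
\end{equation}
and $\Dred(W)>1$. Among the hypersurfaces that satisfy \eqref{eq:area}, the same criterion holds for $p=\infty$.
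\end{theorem}

\begin{corollary}\label{cor:flat}
A uniformly flat hypersurface $W$ is sampling for $\F^p_\varphi$, $1\leq p\leq\infty$, if and only if $D^\ast(W)>1$.
\end{corollary}

\noindent This contains the sampling theorem of \cite{osv}. The next result shows that the converse of that theorem is false, and by a wide margin in high dimensions.

\begin{theorem}\label{thm:counter}
Let $n\geq2$, $1\leq p<\infty$, $\varphi(z)=|z|^2$, and $c_n:=\frac1n\big(1+\frac12+\dots+\frac1n\big)<1$.
\begin{enumerate}[(i)]
\item For every $c>c_n$ there is a uniformly flat hypersurface $W$ that is sampling for $\F^p_\varphi$ and has $D^-(W)<c$.
\item Every sampling hypersurface for $\F_\varphi^p$ satisfies $D^-(W)>1/n$.
\end{enumerate}
\end{theorem}

\noindent We do not determine the best constant in (ii). By the theorem it lies between $1/n$ and $c_n\leq(1+\log n)/n$.

Our starting point is the strategy that Speckbacher \cite{spe} used for sampling the short-time Fourier transform along curves, building on Beurling \cite{beu} and Ascensi \cite{asc}. One replaces the sampling inequality by a uniqueness property of all weak limits of translates, and then shows that these limits are simple enough for uniqueness to be decided. In \cite{spe}, the limits at infinity of spiraling curves are families of parallel lines or edges. Beurling's method also underlies the sufficiency proof in \cite{osv}. The weak limits of a hypersurface need not be any simpler than the hypersurface itself, so we take a second limit, by dilation. It turns the hypersurface into a bounded field of Hermitian matrices. Near a Lebesgue point this field is almost constant, and constant fields take over the role of the parallel lines. A maximum principle selects a Lebesgue point at which the density is small.

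Section~\ref{sec:prelim} collects the known results that we use. Section~\ref{sec:general} derives two necessary conditions for sampling. In Section~\ref{sec:weak} we study weak limits and prove Theorem~\ref{thm:main}. In Section~\ref{sec:examples} we construct hypersurfaces with prescribed density and prove Theorem~\ref{thm:counter}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\langle z,w\rangle=\sum z_j\bar w_j$, and $[u]_r(z)$ for the mean over $B_r(z)$ of a function or measure $u$. We fix an exponent $q>2n$ and a smooth radial probability density $\sigma$ supported in $B_1(0)$, and put $\sigma_t=t^{-2n}\sigma(\cdot/t)$. The largest eigenvalue of a Hermitian matrix is $\lambda_{\max}$. The letters $C,c$ denote positive constants that may change from line to line.

\subsection{Hausdorff measure and hypersurfaces}\label{subsec:hyp}

The facts in this paragraph can be found in \cite{dem}. Every hypersurface $W$ has an entire \emph{defining function} $T$, which divides every holomorphic function vanishing on $W$. We allow $W=\emptyset$ and $T=1$. For any entire $T\not\equiv0$ with zero set $W$, the Poincar\'e-Lelong formula reads
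\begin{equation}\label{eq:pl}
\L\log|T|(v)=\frac\pi2\,|\langle v,\nu\rangle|^2\,\mathfrak m\,\H|_W,
\end{equation}
where $\mathfrak m$ is the order of vanishing of $T$. For a defining function, $\mathfrak m=1$ at the regular points. If $\theta_\varepsilon$ is formed with $\mathfrak m\,\H$ in place of $\H$, then by Lelong's theorem
\begin{equation}\label{eq:lelong}
\theta_\varepsilon(w)\searrow \mathfrak m(w)\geq1\quad\text{as }\varepsilon\searrow0,\qquad w\in W.
\end{equation}
In particular $D_\varepsilon$ increases as $\varepsilon$ decreases, $D_\varepsilon\leq D$, and $\Dred\leq D^\ast$. Since $n\geq2$, every sphere meets $W$ in an $\H$-null set. Indeed, $|z-w|^2$ is real analytic and nonconstant on each component of the regular part of $W$.

A smooth hypersurface is \emph{uniformly flat} if, for some $\varepsilon_0>0$, its normal discs $\{w+\zeta\nu(w):|\zeta|<\varepsilon_0\}$ are pairwise disjoint. By \cite[Proposition 3.2]{osv}, such a hypersurface satisfies \eqref{eq:area}. Moreover, in a neighborhood of fixed size of each of its points, it is the graph over the tangent plane of a holomorphic function $f$ with $|f(x)|\leq C|x|^2$. Hence $\theta_\varepsilon\to1$ uniformly on $W$, and
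\begin{equation}\label{eq:flat}
\Dred(W)=D^\ast(W)\quad\text{if $W$ is uniformly flat.}
\end{equation}

\subsection{Weighted spaces of entire functions}

\begin{lemma}\label{lem:gauge}
Let $u$ be a real function on $\C^n$ with $\|\L u\|_\infty\leq C_1$. On every ball $B_R(z)$ there is a holomorphic function $H$ with $\|u-\re H\|_{W^{2,q}(B_R(z))}\leq C$, where $C$ depends only on $n,q,R$ and $C_1$.
\end{lemma}

\noindent The corresponding bound in the supremum norm is due to Berndtsson and Ortega-Cerd\`a \cite{boc} and Lindholm \cite{lin}, see \cite[Lemma 1.1]{pv16}. One applies it to $u+C_1|\cdot-z|^2$ on a larger ball. The $W^{2,q}$-bound then follows from interior elliptic estimates, because $\Delta u$ is bounded.

Recall that $W^{2,q}$ embeds compactly into $C^1$ on balls. For $u$ as in the lemma and $F$ holomorphic on $B_1(z)$ we therefore have
\begin{equation}\label{eq:submean}
|F(z)|e^{-u(z)}\leq C\|Fe^{-u}\|_{L^1(B_1(z))}.
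\end{equation}
The bound on $\Delta u$ also gives
\begin{equation}\label{eq:means}
|u-u\ast\sigma|\leq C,\qquad |u-[u]_r|\leq Cr^2.
\end{equation}

\begin{lemma}[Delin, Lindholm]\label{lem:kernel}
For every weight $\varphi$ there are $C,\alpha>0$, $\delta\in(0,1)$, and entire functions $k_y$, $y\in\C^n$, such that
$$
|k_y(z)|e^{-\varphi(z)}\leq Ce^{-\alpha|z-y|}\quad\text{on }\C^n,\qquad |k_y|e^{-\varphi}\geq\tfrac12\quad\text{on }B_{4\delta}(y).
$$
\end{lemma}

\noindent One can take suitably normalized reproducing kernels of $\F^2_\varphi$, see \cite{del,lin,sv}. By \eqref{eq:means} it makes no difference whether $\varphi$ is smooth.

\subsection{Three classical results}

We use the following special case of the extension theorem in \cite{ot}.

\begin{theorem}[Ohsawa-Takegoshi]\label{thm:ot}
Let $u$ be plurisubharmonic on $B_\rho(0)$ with $u(0)>-\infty$. There is a holomorphic function $G$ on $B_\rho(0)$ with $G(0)=e^{u(0)}$ and $\int_{B_\rho(0)}|G|^2e^{-2u}\ud V\leq C\rho^{2n}$, where $C$ depends only on $n$.
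\end{theorem}

\begin{theorem}[Bony]\label{thm:bony}
If $f\in W^{2,q}_{\rm loc}$ has a local minimum and $\kappa>0$, then $\L f\geq-\kappa I$ on a set of positive measure.
\end{theorem}

\noindent Bony's principle \cite{bony,lions} states that $\operatorname{ess\,lim\,sup}_{x\to x_0}\sum a_{ij}(x)\partial_i\partial_jf(x)\geq0$ at a local minimum $x_0$, for every bounded measurable field $(a_{ij})$ of positive semidefinite real matrices. Theorem~\ref{thm:bony} is the case where this operator is $\L f(e(x))$, with $e(x)$ a measurable unit vector that minimizes the Levi form of $f$ at $x$.

\begin{theorem}[Erd\H{o}s-Lov\'asz]\label{thm:lll}
Consider finitely many events of probability at most $P$, each of which is independent of the family formed by all but at most $N$ of the others. If $eP(N+1)\leq1$, then with positive probability none of them occurs.
\end{theorem}

\noindent This is the local lemma, see \cite[Chapter 5]{as}.

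\section{General hypersurfaces}\label{sec:general}

\subsection{Bounded area}

\begin{proposition}\label{prop:upper}
Let $1\leq p<\infty$. The upper bound in \eqref{eq:sampling} holds if and only if \eqref{eq:area} holds.
\end{proposition}
\proof Applied to $k_y$, the upper bound gives $\H(W\cap B_{4\delta}(y))\leq C$ for all $y$, which implies \eqref{eq:area}. For the converse, apply H\"older's inequality in \eqref{eq:submean}, raise to the power $p$ and integrate over $W$. \pbox

\subsection{A local sampling inequality}

The weighted $\bar\partial$-argument in the next proof is due to Berndtsson \cite{ber} and Delin \cite{del}. For a ball $B$ we write $\|F\|_{p,B}=\|Fe^{-\varphi}\|_{L^p(B)}$ and $\|F\|_{p,W\cap B}=\|Fe^{-\varphi}\|_{L^p(W\cap B,\H)}$.

\begin{proposition}\label{prop:local}
Let $W$ satisfy \eqref{eq:area} and be sampling for $\F^p_\varphi$, $1\leq p\leq\infty$. There is $C>0$ such that, for all $y\in\C^n$, $\rho\geq1$, and $F$ holomorphic on $B_{3\rho}(y)$,
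$$
\|F\|_{p,B_\rho(y)}\leq C\|F\|_{p,W\cap B_{2\rho}(y)}+\frac C\rho\|F\|_{p,B_{3\rho}(y)}.
$$
\end{proposition}
\proof Take a smooth function $0\leq\chi\leq1$ that equals one on $B_\rho(y)$, is supported in $B_{2\rho}(y)$, and satisfies $|\nabla\chi|\leq C/\rho$. Let $F_1$ be the orthogonal projection of $\chi F$ onto $\F^2_\varphi$. Put $f=\chi F-F_1$, so that $\bar\partial f=F\bar\partial\chi$.

Fix $z\in\C^n$ and let $\gamma(w)=-2\beta\sqrt{1+|w-z|^2}$, where $\beta>0$ is so small that $\L(\varphi+\gamma)\geq\frac m2I$. Since $\gamma\leq0$, we have $\F^2_{\varphi+\gamma}\subset\F^2_\varphi$. Hence $e^{2\gamma}f$ is orthogonal to $\F^2_{\varphi+\gamma}$ in $L^2(e^{-2\varphi-2\gamma})$. H\"ormander's estimate for the minimal solution of the $\bar\partial$-equation gives
$$
\|fe^{\gamma-\varphi}\|_{L^2}\leq C\|(F\bar\partial\chi+2f\bar\partial\gamma)e^{\gamma-\varphi}\|_{L^2},
$$
with $C$ depending only on $m$. As $|\bar\partial\gamma|\leq2\beta$, the term containing $f$ on the right can be absorbed if $\beta$ is small. By Lemma~\ref{lem:gauge} and the Bochner-Martinelli formula,
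$$
|f(z)|e^{-\varphi(z)}\leq C\|fe^{-\varphi}\|_{L^2(B_1(z))}+C\sup_{B_1(z)}|\bar\partial f|e^{-\varphi}.
$$
Combining these estimates and then using \eqref{eq:submean}, we obtain
$$
|f(z)|e^{-\varphi(z)}\leq C\sup_{w}e^{-\beta|z-w|}|F\bar\partial\chi|(w)e^{-\varphi(w)}\leq\frac C\rho\int_{B_{3\rho}(y)}e^{-\beta|z-w|}|F(w)|e^{-\varphi(w)}\ud V(w).
$$
By Schur's test and \eqref{eq:area}, the norms of $fe^{-\varphi}$ in $L^p(\C^n)$ and in $L^p(W,\H)$ are both at most $C\rho^{-1}\|F\|_{p,B_{3\rho}(y)}$. It remains to apply the lower bound in \eqref{eq:sampling} to $F_1=\chi F-f$. \pbox

\section{Weak limits of hypersurfaces}\label{sec:weak}

Throughout this section $W$ satisfies \eqref{eq:area}, $T$ is a defining function of $W$, and $1\leq p\leq\infty$.

\subsection{Weak limits}

\begin{definition}\label{def:weak}
A pair $(\varphi',W')$ is a \emph{weak limit} of $(\varphi,W)$ along a sequence $\{z_j\}\subset\C^n$ if there are entire functions $H_j$, $\widetilde H_j$ and $T'\not\equiv0$ such that
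$$
\varphi(z_j+\cdot)-\re H_j\to\varphi',\qquad T(z_j+\cdot)e^{-\widetilde H_j}\to T'
$$
locally uniformly, and $W'$ is the zero set of $T'$. The set of all weak limits is denoted by $\W$.
\end{definition}

\noindent The function $T'$ may vanish to higher order, but we regard $W'$ as a hypersurface without multiplicities. Put $W_j=W-z_j$. Every accumulation point of a sequence $w_j\in W_j$ lies in $W'$. Locally uniform convergence to $T'\not\equiv0$ implies $L^1_{\rm loc}$-convergence of the logarithms of the moduli. Therefore
\begin{equation}\label{eq:currents}
\L\log|T(z_j+\cdot)|\to\L\log|T'|
\end{equation}
weakly as measures. It follows that every $(\varphi',W')\in\W$ satisfies \eqref{eq:weight} and \eqref{eq:area} with the same constants as $(\varphi,W)$. The set $\W$ is invariant under translations.

\begin{lemma}\label{lem:compact}
Every sequence $\{z_j\}$ has a subsequence along which a weak limit exists.
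\end{lemma}
\proof Let $u_j$ be real functions with uniformly bounded Levi matrices. We claim that, along a subsequence, $u_j-\re H_j$ converges locally uniformly for suitable polynomials $H_j$.

We may assume that $\L u_j$ converges weak-$\ast$ in $L^\infty$. The limit corresponds to a closed $(1,1)$-form, so it equals $\L u$ for some function $u$ on $\C^n$. By Lemma~\ref{lem:gauge}, on $B_{k+1}(0)$ the functions $u_j-u$ differ by pluriharmonic functions from a sequence that is precompact in the supremum norm. All limits of that sequence are pluriharmonic. Hence the uniform distance on $B_k(0)$ from $u_j-u$ to the real parts of polynomials tends to zero. A diagonal argument proves the claim.

We apply the claim to the translates of $\varphi$ and of $\tau=\log|T|\ast\sigma$. The latter is possible because $\L\tau$ is bounded by \eqref{eq:pl} and \eqref{eq:area}. Thus $\tau(z_j+\cdot)-\re\widetilde H_j$ converges locally uniformly. Since $\log|T|\leq\tau$, the functions $T_j=T(z_j+\cdot)e^{-\widetilde H_j}$ are locally uniformly bounded. Also $\sup_{B_1(0)}\log|T_j|\geq\tau(z_j)-\re\widetilde H_j(0)$, which is bounded below. Montel's theorem gives a subsequence with limit $T'\not\equiv0$. \pbox

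\noindent We write $D'(w,r)$ for the quantity \eqref{eq:osv-density} formed with a pair $(\varphi',W')$. The next lemma explains the definition of the reduced density.

\begin{lemma}\label{lem:minimax}
For all $K,r>0$,
$$
d(K,r)=\min_{(\varphi',W')\in\W}\ \sup_{|w|\leq Kr}D'(w,r).
$$
\end{lemma}
\proof Consider a weak limit along $\{z_j\}$. Let $\theta'_\varepsilon$ and $D'_\varepsilon$ be formed with $\varphi'$ and with the measure $\mathfrak m\,\H|_{W'}$, where $\mathfrak m$ is the order of vanishing of $T'$. By \eqref{eq:lelong}, $\mathfrak m/\theta'_\varepsilon$ increases to $1$ on $W'$ as $\varepsilon\searrow0$. By monotone convergence,
\begin{equation}\label{eq:monotone}
D'_\varepsilon(w,r)\nearrow D'(w,r)\quad\text{as }\varepsilon\searrow0.
\end{equation}

Spheres are null sets for the limit measure in \eqref{eq:currents}. So, for fixed $\varepsilon$, the functions $\theta_\varepsilon(z_j+\cdot)$ converge locally uniformly on $\C^n$ to the continuous function $\theta_\varepsilon'$. In the definition of $D_\varepsilon$ we may replace $\theta_\varepsilon$ by $\max\{1,\theta_\varepsilon\}$. Using \eqref{eq:currents} once more, we get
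\begin{equation}\label{eq:Dconv}
D_\varepsilon(z_j+w,r)\to D'_\varepsilon(w,r)\quad\text{locally uniformly in }w.
\end{equation}
By \eqref{eq:monotone} and \eqref{eq:Dconv},
$$
\inf_z\sup_{|w-z|\leq Kr}D_\varepsilon(w,r)\leq\sup_{|w|\leq Kr}D'(w,r)
$$
for every $\varepsilon$ and every weak limit. This is one of the two inequalities.

For the other, choose $z_j$ such that $D_{1/j}(z_j+w,r)\leq d(K,r)+1/j$ for $|w|\leq Kr$, and pass to a weak limit. We have $D_\varepsilon\leq D_{1/j}$ when $1/j\leq\varepsilon$. Hence \eqref{eq:Dconv} gives $D'_\varepsilon(w,r)\leq d(K,r)$ for $|w|\leq Kr$ and all $\varepsilon$. Now use \eqref{eq:monotone}. \pbox

\subsection{Sampling and uniqueness}

\begin{definition}
Let $(\varphi',W')\in\W$. An \emph{$R$-peak} for this pair is a holomorphic function $F$ on a ball $B_R(y)$ that vanishes on $W'\cap B_R(y)$ and satisfies $|F(y)|e^{-\varphi'(y)}=1$ and $|F|e^{-\varphi'}\leq2$.
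\end{definition}

\begin{lemma}\label{lem:nopeak}
If $W$ is sampling for $\F^p_\varphi$, then there is $R>0$ such that no weak limit has an $R$-peak.
\end{lemma}
\proof Let $F$ be an $R$-peak on $B_R(y)$ for a weak limit along $\{z_j\}$. Put $N(\rho)=\|Fe^{-\varphi'}\|_{L^p(B_\rho(y))}$ and let $1\leq\rho<R/3$. Apply Proposition~\ref{prop:local} to $(Fe^{H_j})(\cdot-z_j)$ on $B_{3\rho}(z_j+y)$. The supremum of $|F|$ over $W_j\cap B_{2\rho}(y)$ tends to zero, and the areas of these sets are bounded. In the limit we obtain
$$
N(\rho)\leq\frac C\rho N(3\rho),
$$
where $C$ does not depend on $F$ or on the weak limit. Fix $\rho_0\geq1$ with $C/\rho_0\leq3^{-2n-1}$. If $3^k\rho_0<R$, then by \eqref{eq:submean}
$$
c\leq N(\rho_0)\leq3^{-(2n+1)k}N(3^k\rho_0)\leq C\,3^{-k}\rho_0^{2n}.
$$
This bounds $k$, and therefore $R$. \pbox

\begin{lemma}\label{lem:unique}
If $W$ is not sampling for $\F^p_\varphi$, then there are $(\varphi',W')\in\W$ and a nonzero $F\in\F^\infty_{\varphi'}$ that vanishes on $W'$.
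\end{lemma}
\proof The upper bound in \eqref{eq:sampling} holds, by Proposition~\ref{prop:upper} for $p<\infty$ and trivially for $p=\infty$. So there are entire functions $F_j$ such that $s_j=|F_j|e^{-\varphi}$ satisfies $\|s_j\|_{L^p(\C^n)}=1$ and $\|s_j\|_{L^p(W)}\to0$. For $\kappa_j>0$ put
$$
b_j(y)=\big\|s_je^{-\kappa_j|\cdot-y|}\big\|_{L^p(W)}.
$$
By Fubini's theorem (or directly if $p=\infty$), $\|b_j\|_{L^p(\C^n)}\leq C(\kappa_j)\|s_j\|_{L^p(W)}$. We let $\kappa_j\to0$ so slowly that $\|b_j\|_{L^p(\C^n)}<\delta_j$ for some $\delta_j\to0$. Then there are points $y_j$ with $s_j(y_j)>0$ and $b_j(y_j)\leq\delta_js_j(y_j)$.

Each $s_j$ is bounded by \eqref{eq:submean}, so $s_je^{-\kappa_j|\cdot-y_j|}$ attains its maximum at some point $z_j$. The triangle inequality gives
$$
s_j(z)\leq s_j(z_j)e^{\kappa_j|z-z_j|},\qquad b_j(z_j)\leq e^{\kappa_j|z_j-y_j|}b_j(y_j)\leq\delta_js_j(z_j).
$$
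Renormalize $F_j$ so that $s_j(z_j)=1$, and pass to a weak limit along $\{z_j\}$. A subsequence of $F_j(z_j+\cdot)e^{-H_j}$ converges locally uniformly to an entire function $F$. It satisfies $|F|e^{-\varphi'}\leq1$, with equality at $0$.

Suppose that $F(a)\neq0$ for some $a\in W'$. Then $s_j(z_j+\cdot)\geq c$ on a ball $B$ centered at $a$ for all large $j$. By \eqref{eq:currents}, $\liminf_j\H(W_j\cap B)\geq\H(W'\cap B)>0$. This contradicts $b_j(z_j)\to0$. \pbox

\subsection{Uniqueness and density}

For $(\varphi',W')\in\W$ let $S$ be a defining function of $W'$, and put
$$
\psi:=\varphi'-\log|S|\ast\sigma.
$$
All constants in the next lemma are independent of the weak limit.

\begin{lemma}\label{lem:psi}
The function $\psi$ has the following properties.
\begin{enumerate}[(i)]
\item $\|\L\psi\|_\infty\leq C$.
\item If $G$ is holomorphic on $B_1(z)$ and $F=SG$, then
$$
|F(z)|e^{-\varphi'(z)}\leq|G(z)|e^{-\psi(z)}\leq C\sup_{B_1(z)}|F|e^{-\varphi'}.
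$$
\item For $\kappa>0$ and $r\geq r_0(\kappa)$,
\begin{align*}
D'(w,r)\leq1+\kappa\ &\Longrightarrow\ [\L\psi]_r(w)\geq-2M\kappa I,\\
[\L\psi]_r(w)\geq-\kappa I\ &\Longrightarrow\ D'(w,r)\leq1+2\kappa/m.
\end{align*}
\end{enumerate}
\end{lemma}
\proof Part (i) follows from \eqref{eq:weight}, \eqref{eq:area} and \eqref{eq:pl}.

The first inequality in (ii) is $\log|S|\leq\log|S|\ast\sigma$. For the second, note that
$$
\log|G|\leq\log|G|\ast\sigma=\log\big(|F|e^{-\varphi'}\big)\ast\sigma+(\varphi'\ast\sigma-\varphi')+\psi,
$$
and use \eqref{eq:means}.

For (iii), observe that $1_{B_r(w)}\ast\sigma-1_{B_r(w)}$ is bounded and supported in the shell $r-1\leq|z-w|\leq r+1$. The area of $W'$ in this shell is $O(r^{2n-1})$. Hence
$$
[\L\psi]_r=[\L\varphi']_r-[\L\log|S|]_r+O(1/r).
$$
By \eqref{eq:pl}, $D'(w,r)$ is the least number $t$ with $[\L\log|S|]_r(w)\leq t\,[\L\varphi']_r(w)$. Both implications now follow from \eqref{eq:weight}. \pbox

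\begin{lemma}\label{lem:peak}
If $\Dred(W)\leq1$, then for every $R>0$ some weak limit has an $R$-peak.
\end{lemma}
\proof \emph{Step 1:} By \eqref{eq:means} and Lemma~\ref{lem:psi}(i) there is $C_0$ with $|\psi-[\psi]_r|\leq C_0r^2$ for all weak limits. Choose $K$ large and $\kappa$ small so that
$$
\eta:=C_0K^{-2}+2M\kappa\quad\text{satisfies}\quad100\eta R^2\leq\log2.
$$
There are arbitrarily large $r$ with $d(K,r)\leq1+\kappa$. For such $r$ put $\rho=Kr$. Lemma~\ref{lem:minimax} provides a weak limit with $D'(w,r)\leq1+\kappa$ for $|w|\leq\rho$. By Lemma~\ref{lem:psi}(iii), the function $u=[\psi]_r+2M\kappa|z|^2$ is plurisubharmonic on $B_\rho(0)$. On this ball, $|u-\psi|\leq\eta\rho^2$.

\emph{Step 2:} Let $G$ be the function given by Theorem~\ref{thm:ot}. Then $|G(0)|e^{-\psi(0)}\geq e^{-\eta\rho^2}$. By \eqref{eq:submean}, $|G|e^{-\psi}\leq C\rho^ne^{\eta\rho^2}$ on $B_{\rho-1}(0)$. Put $F=SG$ and $s=|F|e^{-\varphi'}$. If $r$ is large enough, Lemma~\ref{lem:psi}(ii) shows that
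$$
\log s\leq2\eta\rho^2\ \text{ on }B_{\rho-1}(0),\qquad\log s\geq-2\eta\rho^2\ \text{ at some point of }B_1(0).
$$

\emph{Step 3:} Let $y$ maximize $\log s(z)-100\eta|z|^2$ over $|z|\leq\rho/2$. The two bounds give $|y|^2\leq\rho^2/25+1$, so $|y|\leq\rho/4$ for large $r$. Consequently, for $|z-y|<\rho/4$,
$$
\log s(z)-\log s(y)\leq100\eta|z-y|^2+200\eta\re\langle z-y,y\rangle.
$$
If also $\rho\geq4R$, then $s(y)^{-1}F(z)e^{-200\eta\langle z-y,y\rangle}$ is an $R$-peak on $B_R(y)$. \pbox

\begin{lemma}\label{lem:blowdown}
If there are $(\varphi',W')\in\W$ and a nonzero $F\in\F^\infty_{\varphi'}$ that vanishes on $W'$, then $\Dred(W)\leq1$.
\end{lemma}
\proof \emph{Step 1:} Put $u=\log|F/S|$. This function is plurisubharmonic, and $u\leq\psi+C$ by Lemma~\ref{lem:psi}(ii). After a translation we may assume that $u(0)>-\infty$. The functions $j^{-2}\psi(j\,\cdot)$ have uniformly bounded Levi matrices. By Lemma~\ref{lem:gauge} there are pluriharmonic functions $h_j$ on $B_3(0)$ such that
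$$
\psi_j(z):=j^{-2}\psi(jz)-h_j(z)
$$
is bounded in $W^{2,q}(B_3(0))$. Along a subsequence, $\psi_j$ converges uniformly to some $\psi_\infty\in W^{2,q}(B_3(0))$, and $\L\psi_j=(\L\psi)(j\,\cdot)\to\L\psi_\infty$ weak-$\ast$ in $L^\infty$. The plurisubharmonic functions $u_j(z)=j^{-2}u(jz)-h_j(z)$ satisfy
$$
u_j\leq\psi_j+Cj^{-2},\qquad u_j(0)\geq\psi_j(0)-Cj^{-2}.
$$

\emph{Step 2:} Fix $\kappa>0$. Choose $t\in(0,1)$ with $|\psi_\infty\ast\sigma_t-\psi_\infty|<\kappa/8$ on $B_2(0)$, and then $j$ with $|\psi_j-\psi_\infty|+Cj^{-2}<\kappa/8$. The function $U=u_j\ast\sigma_t$ is smooth and plurisubharmonic on $B_2(0)$, and
$$
U\leq\psi_\infty+\kappa/4,\qquad U(0)\geq u_j(0)\geq\psi_\infty(0)-\kappa/8.
$$
Thus $\psi_\infty+\kappa|z|^2-U$ is at most $\kappa/8$ at the origin and at least $3\kappa/4$ on the unit sphere. It therefore has a local minimum in $B_1(0)$. By Theorem~\ref{thm:bony} and $\L U\geq0$, we have $\L\psi_\infty\geq-2\kappa I$ on a subset of $B_2(0)$ of positive measure. Let $a$ be a Lebesgue point of $\L\psi_\infty$ in this set.

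\emph{Step 3:} Fix $K>0$. If $|b-a|\leq K\ell$, then $B_\ell(b)\subset B_{(K+1)\ell}(a)$. Since $a$ is a Lebesgue point, there is a small $\ell>0$ such that
$$
[\L\psi_\infty]_\ell(b)\geq-3\kappa I,\qquad|b-a|\leq K\ell.
$$
The means $[\L\psi_j]_\ell(b)$ are equicontinuous in $b$, so they converge uniformly for these $b$. For all large $j$ in our subsequence it follows that
$$
[\L\psi]_{j\ell}(w)\geq-4\kappa I,\qquad|w-ja|\leq Kj\ell.
$$
By Lemma~\ref{lem:psi}(iii), $D'(w,j\ell)\leq1+8\kappa/m$ for the same $w$. Lemma~\ref{lem:minimax} and the translation invariance of $\W$ give $d(K,j\ell)\leq1+8\kappa/m$. As $K$ and $\kappa$ were arbitrary, $\Dred(W)\leq1$. \pbox

\subsection{The characterization of sampling hypersurfaces}

\begin{theorem}\label{thm:equiv}
Let $W$ satisfy \eqref{eq:area} and let $1\leq p\leq\infty$. The following are equivalent.
\begin{enumerate}[(i)]
\item $W$ is sampling for $\F^p_\varphi$.
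\item For some $R>0$, no weak limit has an $R$-peak.
\item $\Dred(W)>1$.
\item For every $(\varphi',W')\in\W$, the hypersurface $W'$ is a uniqueness set for $\F^\infty_{\varphi'}$.
\end{enumerate}
\end{theorem}
\proof Lemma~\ref{lem:nopeak} gives (i)$\Rightarrow$(ii). The implications (ii)$\Rightarrow$(iii), (iii)$\Rightarrow$(iv) and (iv)$\Rightarrow$(i) are the contrapositives of Lemmas~\ref{lem:peak}, \ref{lem:blowdown} and \ref{lem:unique}, respectively. \pbox

\noindent\textbf{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:flat}:} The theorem follows from Proposition~\ref{prop:upper} and Theorem~\ref{thm:equiv}. The corollary then follows from \eqref{eq:flat}. \pbox

\begin{remark}
The factor $\theta_\varepsilon^{-1}$ corresponds to the passage to a separated subsequence in the one-variable theory, and it cannot be omitted. Let $\varphi=|z|^2$ and let $\Gamma\subset\C$ be a lattice with $3/4$ of the critical density. Add to each $\gamma\in\Gamma$ a second point whose distance from $\gamma$ tends to zero as $\gamma\to\infty$. The product of the resulting set with $\C^{n-1}$ has $D^-=D^\ast=3/2$, but $\Dred=3/4$.
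\end{remark}

\section{Sampling hypersurfaces of small lower density}\label{sec:examples}

\subsection{Hypersurfaces with prescribed density}

We first show that the Levi matrix of any weight is the density of a uniformly flat hypersurface. The idea of obtaining uniform transversality from a sum of localized peak functions is Donaldson's \cite{don}. We choose the coefficients by means of the local lemma.

\begin{proposition}\label{prop:construct}
For every weight $\omega$ there is a uniformly flat hypersurface $W$ whose defining function $T$ satisfies
$$
[\L\log|T|]_r(z)=[\L\omega]_r(z)+O(1/r),\qquad r\to\infty,
$$
uniformly in $z\in\C^n$.
\end{proposition}
\proof \emph{Step 1:} Take $k_y$, $\alpha$ and $\delta$ from Lemma~\ref{lem:kernel} for the weight $\omega$. Let $\Lambda\subset\C^n$ be a lattice such that the closed balls $Q_\lambda=\overline{B_\delta(\lambda)}$, $\lambda\in\Lambda$, cover $\C^n$. For coefficients $a_\mu=(a_{\mu,0},\dots,a_{\mu,n})$ in the closed unit polydisc, define
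$$
T(z)=\sum_{\mu\in\Lambda}\Big(a_{\mu,0}+\sum_{i=1}^na_{\mu,i}(z_i-\mu_i)\Big)k_\mu(z).
$$
This is an entire function with $|T|\leq Ce^{\omega}$.

On $B_{4\delta}(\lambda)$ put $t_\lambda=T/k_\lambda$. For $R\geq1$, define $t_{\lambda,R}$ in the same way with the sum restricted to $|\mu-\lambda|\leq R$. Both functions are bounded by $C$, and they differ by at most $Ce^{-\alpha R/2}$. By Cauchy's estimates, the same bounds hold for their derivatives of order at most two on $B_{2\delta}(\lambda)$. The constants do not depend on $\lambda$, $R$ or the coefficients.

\emph{Step 2:} Write $Jf=(f,\partial_1f,\dots,\partial_nf)$. Let the $a_\mu$ be independent and uniformly distributed in the polydisc. For $0<\eta<\delta$ let $E_\lambda$ be the event that $\min_{Q_\lambda}|Jt_{\lambda,R}|\leq\eta$.

Fix $z\in Q_\lambda$ and all $a_\mu$ with $\mu\neq\lambda$. Then $Jt_{\lambda,R}(z)$ is an affine function of $a_\lambda\in\C^{n+1}$ with determinant one. So the probability that $|Jt_{\lambda,R}(z)|\leq x$ is at most $Cx^{2n+2}$. The ball $Q_\lambda$ has an $\eta$-net with at most $C\eta^{-2n}$ points. If $E_\lambda$ occurs, then $|Jt_{\lambda,R}|\leq C\eta$ at one of these points. Hence $E_\lambda$ has probability at most $C\eta^2$.

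The event $E_\lambda$ is independent of the family $\{E_\mu:|\mu-\lambda|>2R\}$, which omits at most $CR^{2n}$ events. If $\eta=cR^{-n}$ with $c$ small, Theorem~\ref{thm:lll} shows that any finite collection of these events can be avoided. The space of coefficients is compact, and each condition $\min_{Q_\lambda}|Jt_{\lambda,R}|\geq\eta$ is closed. So there is a choice of coefficients that satisfies all of these conditions. For large $R$, the error $Ce^{-\alpha R/2}$ is less than $\eta/2$. We fix such an $R$ and obtain
\begin{equation}\label{eq:transverse}
|Jt_\lambda|\geq\eta/2\quad\text{on }Q_\lambda,\qquad\lambda\in\Lambda.
\end{equation}

\emph{Step 3:} By \eqref{eq:transverse}, the zero set $W$ of $T$ is smooth and $T$ is a defining function. Taylor's formula for $t_\lambda$, together with \eqref{eq:transverse}, gives
$$
|\langle w'-w,\nu(w)\rangle|\leq C|w'-w|^2
$$
for $w,w'\in W$ with $|w-w'|<\delta$. For the remaining pairs this inequality is trivial after enlarging $C$. If $w+\zeta\nu(w)=w'+\zeta'\nu(w')$ with $|\zeta|,|\zeta'|<\varepsilon_0$, then
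$$
|w'-w|^2=\langle w'-w,\zeta\nu(w)-\zeta'\nu(w')\rangle\leq2C\varepsilon_0|w'-w|^2.
$$
For small $\varepsilon_0$ this forces $w=w'$. Hence $W$ is uniformly flat, and in particular it satisfies \eqref{eq:area}.

\emph{Step 4:} The function $f=\log|T|-\omega$ is bounded above. By \eqref{eq:transverse} and Cauchy's estimates, every ball $B_\delta(z)$ contains a point $z'$ with $f(z')\geq-C$. Since $f+C|\cdot-z'|^2$ is subharmonic, the mean of $f$ over $B_2(z')$ is bounded below. Therefore $\int_{B_1(z)}|f|\ud V\leq C$ for all $z$.

Let $\chi=1_{B_r(z)}\ast\sigma$. Both $\L\chi$ and $\chi-1_{B_r(z)}$ are bounded and supported in the shell $r-1\leq|w-z|\leq r+1$. In this shell the measure $\L f$ has total variation $O(r^{2n-1})$. It follows that
$$
(\L f)(B_r(z))=\int f\,\L\chi\ud V+O(r^{2n-1})=O(r^{2n-1}),
$$
which is the assertion. \pbox

\subsection{The Gaussian weight}

For $\varphi=|z|^2$ we have $D(z,r)=\lambda_{\max}\big([\L\log|T|]_r(z)\big)$. A mean of matrices with large top eigenvalue can have a small top eigenvalue when the top eigenvectors vary. This cannot happen in one variable, and it is the source of the following example.\medskip

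\noindent\textbf{Proof of Theorem~\ref{thm:counter}:} (i) For an integer $s\geq n+1$ and $\delta>0$ let
$$
N(z)=\Big(\sum_{i=1}^n|z_i|^{2s}\Big)^{1/s},\qquad\omega=N+\delta|z|^2.
$$
The function $N$ is the square of a norm, and it is smooth away from the origin. So $\L N$ is positive semidefinite, bounded, homogeneous of degree zero, and smooth on $\C^n\setminus\{0\}$. In particular, $\omega$ is a weight. Let $W$ be the hypersurface given by Proposition~\ref{prop:construct}.

Given $z\neq0$, choose $i$ such that $|z_i|$ is maximal, and put $x=|z_i|^{2s}/N(z)^s\in[1/n,1]$. Differentiation gives
$$
\partial_i\bar\partial_iN=x^{1-1/s}\big(1+(s-1)(1-x)\big)\geq x\big(1+(s-1)(1-x)\big)=1+(1-x)\big((s-1)x-1\big)\geq1.
$$
Hence $\lambda_{\max}(\L\omega)\geq1+\delta$ on $\C^n\setminus\{0\}$. For every $z$ there is a point $w$ with $|w-z|\leq Kr$ and $|w|\geq Kr$. If $K\geq2$, homogeneity shows that $\L\omega$ differs from $\L\omega(w)$ by $O(1/K)$ on $B_r(w)$. Thus
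$$
D(w,r)\geq1+\delta-O(1/K)-O(1/r).
$$
It follows that $D^\ast(W)\geq1+\delta$, and $W$ is sampling by Corollary~\ref{cor:flat}.

The function $N$ is invariant under permutations of the coordinates and under rotations of each coordinate. Therefore $[\L N]_r(0)=\gamma_sI$, where $\gamma_s=\frac1{4n}[\Delta N]_r(0)$. By homogeneity and the divergence theorem, $\gamma_s$ is the mean of $N$ over the unit sphere. Consequently
$$
D^-(W)\leq\lim_{r\to\infty}D(0,r)=\gamma_s+\delta.
$$

As $s\to\infty$, $\gamma_s$ tends to the mean of $\max_i|z_i|^2$ over the unit sphere. To compute this mean, let $Z$ be a standard complex Gaussian vector. The variables $|Z_i|^2$ are independent and exponential with mean one, so their maximum has expectation $1+\frac12+\dots+\frac1n$. Moreover, $Z/|Z|$ is uniformly distributed on the sphere and independent of $|Z|^2$, which has expectation $n$. Hence $\gamma_s\to c_n$. It suffices to take $s$ large and $\delta$ small.

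\medskip
(ii) By Theorem~\ref{thm:main}, $W$ satisfies \eqref{eq:area} and $D^\ast(W)\geq\Dred(W)>1$. Fix $c$ with $1<c<D^\ast(W)$. Then there is $K$ such that
\begin{equation}\label{eq:everywhere}
\sup_{|w-z|\leq Kr}D(w,r)>c\quad\text{for all }z\text{ and all large }r.
\end{equation}
Choose $z_j$ and $r_j\to\infty$ with $D(z_j,r_j)\to D^-(W)$. Consider the matrix valued measures
$$
E\mapsto r_j^{-2n}(\L\log|T|)(z_j+r_jE).
$$
By \eqref{eq:area}, a subsequence converges weakly to $\Theta\ud V$, where $\Theta$ is a bounded field of positive semidefinite matrices.

Apply \eqref{eq:everywhere} with $z=z_j+r_ja$ and $r=\ell r_j$, and let $j\to\infty$. We find that for all $a\in\C^n$ and $\ell>0$ there is $b$ with $|b-a|\leq K\ell$ and $\lambda_{\max}([\Theta]_\ell(b))\geq c$. Letting $\ell\to0$ at a Lebesgue point $a$, we get $\operatorname{tr}\Theta(a)\geq\lambda_{\max}(\Theta(a))\geq c$. Therefore
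$$
D^-(W)=\lambda_{\max}\big([\Theta]_1(0)\big)\geq\frac1n\,[\operatorname{tr}\Theta]_1(0)\geq\frac cn>\frac1n.
$$
This completes the proof. \pbox

\begin{thebibliography}{99}

\bibitem{as} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, 4th edition, 2016.

\bibitem{asc} G.~Ascensi. Sampling measures for the Gabor transform. \emph{J. Approx. Theory}, 200:40--67, 2015.

\bibitem{ber} B.~Berndtsson. Uniform estimates with weights for the $\bar\partial$-equation. \emph{J. Geom. Anal.}, 7:195--215, 1997.

\bibitem{boc} B.~Berndtsson and J.~Ortega-Cerd\`a. On interpolation and sampling in Hilbert spaces of analytic functions. \emph{J. Reine Angew. Math.}, 464:109--128, 1995.

\bibitem{beu} A.~Beurling. \emph{The Collected Works of Arne Beurling, Vol.~2}. Birkh\"auser, 1989.

\bibitem{bony} J.-M. Bony. Principe du maximum dans les espaces de Sobolev. \emph{C. R. Acad. Sci. Paris S\'er. A}, 265:333--336, 1967.

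\bibitem{del} H.~Delin. Pointwise estimates for the weighted Bergman projection kernel in $\C^n$, using a weighted $L^2$ estimate for the $\bar\partial$ equation. \emph{Ann. Inst. Fourier}, 48:967--997, 1998.

\bibitem{dem} J.-P. Demailly. \emph{Complex Analytic and Differential Geometry}. Online book, 2012.

\bibitem{don} S.~K. Donaldson. Symplectic submanifolds and almost-complex geometry. \emph{J. Differential Geom.}, 44:666--705, 1996.

\bibitem{fv} T.~Forg\'acs and D.~Varolin. Sufficient conditions for interpolation and sampling hypersurfaces in the Bergman ball. \emph{Internat. J. Math.}, 18:559--584, 2007.

\bibitem{ghor} K.~Gr\"ochenig, A.~Haimi, J.~Ortega-Cerd\`a, and J.~L. Romero. Strict density inequalities for sampling and interpolation in weighted spaces of holomorphic functions. \emph{J. Funct. Anal.}, 277:108282, 2019.

\bibitem{lin} N.~Lindholm. Sampling in weighted $L^p$ spaces of entire functions in $\C^n$ and estimates of the Bergman kernel. \emph{J. Funct. Anal.}, 182:390--426, 2001.

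\bibitem{lions} P.-L. Lions. A remark on Bony maximum principle. \emph{Proc. Amer. Math. Soc.}, 88:503--508, 1983.

\bibitem{lyu} Yu.~I. Lyubarskii. Frames in the Bargmann space of entire functions. In \emph{Entire and Subharmonic Functions}, pages 167--180. Amer. Math. Soc., 1992.

\bibitem{ot} T.~Ohsawa and K.~Takegoshi. On the extension of $L^2$ holomorphic functions. \emph{Math. Z.}, 195:197--204, 1987.

\bibitem{osv} J.~Ortega-Cerd\`a, A.~Schuster, and D.~Varolin. Interpolation and sampling hypersurfaces for the Bargmann-Fock space in higher dimensions. \emph{Math. Ann.}, 335:79--107, 2006.

\bibitem{os} J.~Ortega-Cerd\`a and K.~Seip. Beurling-type density theorems for weighted $L^p$ spaces of entire functions. \emph{J. Anal. Math.}, 75:247--266, 1998.

\bibitem{pv16} V.~P. Pingali and D.~Varolin. Bargmann-Fock extension from singular hypersurfaces. \emph{J. Reine Angew. Math.}, 717:227--249, 2016. arXiv:1403.0817.

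\bibitem{pv21} V.~P. Pingali and D.~Varolin. Nonuniformly flat affine algebraic hypersurfaces. \emph{Nagoya Math. J.}, 241:1--43, 2021.

\bibitem{sv} A.~Schuster and D.~Varolin. Toeplitz operators and Carleson measures on generalized Bargmann-Fock spaces. \emph{Integral Equations Operator Theory}, 72:363--392, 2012.

\bibitem{seip} K.~Seip. Density theorems for sampling and interpolation in the Bargmann-Fock space I. \emph{J. Reine Angew. Math.}, 429:91--106, 1992.

\bibitem{sewa} K.~Seip and R.~Wallst\'en. Density theorems for sampling and interpolation in the Bargmann-Fock space II. \emph{J. Reine Angew. Math.}, 429:107--113, 1992.

\bibitem{spe} M.~Speckbacher. Sampling trajectories for the short-time Fourier transform. arXiv preprint, June 2021.

\bibitem{wz} X.~Wang and L.~Zhang. On the uniform flatness of polynomial graphs. arXiv:2609.15599, 2026.

\end{thebibliography}

\end{document}
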